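\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Id}{{\sf Id}}
\newcommand{\Ker}{{\sf Ker}\,}
\newcommand{\can}{{\sf can}}
\newcommand{\dens}{{\sf dens}}
\newcommand{\lann}{{\sf lann}}
\newcommand{\rann}{{\sf rann}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[The quasi-Frobenius quotient ring]{The quasi-Frobenius quotient ring of an amenable Noetherian Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Noetherian Hopf algebra of finite Gelfand--Kirillov dimension, over any field, has a quasi-Frobenius classical quotient ring. In particular, it is semiprime if its global dimension is finite, which answers a question of Brown and Goodearl for these Hopf algebras.

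Both results hold more generally for amenable Noetherian Hopf algebras and their Noetherian Galois objects. The proof replaces winding automorphisms by truncated measurings, and needs no supply of finite dimensional representations. We also obtain flatness over coideal subalgebras of subexponential growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite dimensional Hopf algebra is a Frobenius algebra by the theorem of Larson and Sweedler \cite{LS}, and by Kreimer and Takeuchi \cite{KT} so are its Galois objects. Much of the theory of Noetherian Hopf algebras is guided by the wish to know what survives of this in infinite dimension, see \cite{Go}. The Hopf algebra itself is then no longer self-injective, but one expects it to become so once its regular elements are inverted. The problem is therefore whether a Noetherian Hopf algebra has a classical quotient ring which is \emph{quasi-Frobenius}, that is, Artinian and self-injective. In the semiprime case this is Goldie's theorem. In the presence of nilpotent ideals, already the existence of an Artinian quotient ring is a serious difficulty, as is explained in \cite{Sk1}. The problem contains a question raised by Brown and Goodearl in 1997 (\cite[\S1.9]{BG}, see also \cite[\S2]{Go}): is a Noetherian Hopf algebra of finite global dimension semiprime?

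Wu and Zhang \cite{WZ} obtained a quasi-Frobenius quotient ring for Noetherian affine PI Hopf algebras. They did so by establishing the Auslander--Gorenstein and Cohen--Macaulay properties, which are sufficient by \cite{ASZ}. Skryabin \cite{Sk1}, building on his work with Van Oystaeyen \cite{SVO}, constructed an Artinian quotient ring for all residually finite dimensional Noetherian Hopf algebras. Several neighbouring questions have seen recent progress. Sciandra \cite{Sc} proved that the antipode of a Noetherian Hopf algebra is bijective. Huang, Tang, Wang and Zhang \cite{HTWZ} proved finite generation in the absence of free subalgebras. Zhao and Zhou \cite{ZZ} study GK-homogeneity and minimal prime factors.

Our purpose is to solve the problem for all Noetherian Hopf algebras of finite Gelfand--Kirillov dimension (see Theorem~\ref{th:main}). No polynomial identity, homological condition or residual finiteness is assumed. What we actually use is \emph{amenability}, the existence of almost invariant finite dimensional subcoalgebras, and this also allows for exponential growth. The problem for arbitrary Noetherian Hopf algebras is not settled here, although we know of no example that fails to be amenable.

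Our argument has a parallel in the work of Gro{\ss}kopf and Vercruysse \cite{GV}. They showed that measurings between Frobenius algebras, which are morphisms parametrized by a coalgebra, form a Hopf category with bijective antipode. In coordinates, both the coefficient matrix of a comeasuring and its transpose are invertible. Measurings can therefore take over the role of isomorphisms where those are too scarce. They play a similar role here, where we go from Hopf to Frobenius. An algebraic group is homogeneous because of its translations. A Hopf algebra $H$ may have no nontrivial winding automorphisms, but each $n$-dimensional module gives a measuring $H\to M_n(H)$, and these are the symmetries behind Skryabin's theorem. We replace the module by an almost invariant subcoalgebra. The result is only a truncation of a measuring. Still, invertibility of the coefficient matrix controls its rows, and invertibility of the transpose controls its columns (see Proposition~\ref{pr:invariance}).

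The invariant preserved by truncated measurings is a rank function, of the kind that Elek introduced for amenable groups \cite{El}. It plays the part of the Frobenius form. Its nondegeneracy is expressed by Theorem~\ref{th:uncertainty}, a relative of the uncertainty inequality for finite groups \cite{Me}. From it we derive additive dimension functions on left and on right modules, which are dual to each other and agree on ideals. The quotient ring is then obtained in the spirit of Joseph and Small \cite{JS}. We end with applications to semiprimeness, growth and flatness, and with some remaining questions.

\subsection*{Notations and conventions}
We work over an arbitrary field $k$, to which $\ot$, $\dim$ and the word ``subspace'' refer. Noetherian and Artinian are meant on both sides. Throughout, $(H,\Delta,\epsilon,S)$ is a Noetherian Hopf algebra, and we write $\Delta(h)=h^{(1)}\ot h^{(2)}$. The antipode $S$ is bijective by \cite[Theorem 6.1]{Sc}. The transpose of a matrix $M$ is $M^T$. We freely use that coalgebras and comodules are locally finite, and that a left-left Hopf module over a Hopf algebra is a free module \cite{Sw}.

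\section{Preliminaries and first results}

\subsection{Galois objects and Hopf opcategories}

\begin{definition}
A \emph{Galois object} over $H$ is a nonzero left $H$-comodule algebra $A$, with coaction $\lambda(a)=a^{[-1]}\ot a^{[0]}$, such that
$$\can:A\ot A\to H\ot A,\qquad \can(a\ot b)=\lambda(a)(1\ot b),$$
is bijective.
\end{definition}

The main example is $A=H$ with $\lambda=\Delta$. More generally, consider a Hopf opcategory in the sense of \cite{GV}, called a cogroupoid in \cite{Bi}. Each of its nonzero components $A_{xy}$ is a Galois object over $A_{xx}$, see \cite{Bi}.

We also need the map $\can'(a\ot b)=(1\ot b)\lambda(a)$. It is bijective as well, since $\can'(a\ot b)$ is the image of $\can(b\ot a)$ under the bijection $h\ot c\mapsto S(h)c^{[-1]}\ot c^{[0]}$. With $A$ acting on the second tensor factor, $\can$ is right $A$-linear and $\can'$ is left $A$-linear.

For a finite dimensional subcoalgebra $F\subset H$ we put $A_F=\lambda^{-1}(F\ot A)$. These are subcomodules whose union is $A$, and $A_FA_C\subset A_{FC}$. For $A=H$ we have $A_F=F$.

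\begin{lemma}\label{le:galois}
Let $A$ be a Noetherian Galois object.
\begin{enumerate}[(1)]
\item The map $\can'$ restricts to an isomorphism of left $A$-modules $A_F\ot A\to F\ot A$, and $\dim A_F=\dim F$.
\item If $W\subset A$ is a nonzero subcomodule, then $AW=WA=A$.
\item Let $v_1,\dots,v_n$ be a basis of a subcomodule, and write $\lambda(v_i)=\sum_ju_{ij}\ot v_j$. Then $u$ and $u^T$ are invertible in $M_n(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{(1)}. The map $\can'$ is an isomorphism of left $H$-comodules for the coactions on the first factors. Hence it identifies the subspaces on which the coactions have their coefficients in $F$. The dimensions agree because a nonzero Noetherian ring has invariant basis number.

\underline{(2)}. Choose $w\in W$ and $\psi\in A^*$ with $\psi(w)=1$. The right $A$-linear map $(\psi\ot\Id)\can^{-1}$ sends $\lambda(w)\in H\ot W$ to $1$, so $1\in AW$. Using $\can'$ instead gives $1\in WA$.

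\underline{(3)}. We have $\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj}$ and $\epsilon(u_{ij})=\delta_{ij}$. The inverses are therefore $S(u)$ and $S^{-1}(u)^T$.
\end{proof}

\subsection{Amenability}

\begin{definition}[compare \cite{Ba2}]
We call $H$ \emph{amenable} if for every finite dimensional subcoalgebra $C\ni1$ and every $\delta>0$ there is a nonzero finite dimensional subcoalgebra $F$ with
$$\dim FC\le(1+\delta)\dim F.$$
\end{definition}

Applying the antipode, one sees that it is equivalent to ask this for $CF$ instead of $FC$. In particular, amenability passes to $H^{op}$ and $H^{cop}$.

An algebra has \emph{subexponential growth} if $(\dim U^t)^{1/t}\to1$ for each finite dimensional subspace $U\ni1$, where $U^t$ is the span of the products of $t$ elements of $U$. This holds whenever the Gelfand--Kirillov dimension is finite, and it implies
\begin{equation}\label{eq:subexp}
\inf_t\ \dim U^{t+1}/\dim U^t=1.
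\end{equation}
Taking $F=C^t$ gives the following well-known fact, see also \cite[Theorem 2.4]{Ba2}.

\begin{lemma}\label{le:subexp}
If $H$ has subexponential growth, then it is amenable.
\end{lemma}

\subsection{Rank functions}

\begin{definition}[see {\cite[Chapter 7]{Sch}}]
A (Sylvester) \emph{rank function} on an algebra $R$ assigns a real number $\tau(M)\ge0$ to each matrix $M$ over $R$, in such a way that
\begin{enumerate}[(R1)]
\item $\tau(0)=0$ and $\tau(1)=1$;
\item $\tau(XY)\le\min(\tau(X),\tau(Y))$;
\item $\tau\left(\begin{smallmatrix}X&Z\\0&Y\end{smallmatrix}\right)\ge\tau(X)+\tau(Y)$, with equality if $Z=0$.
\end{enumerate}
\end{definition}

A rank function is invariant under multiplication by invertible matrices, and gives the usual rank on matrices over $k$. The set $I_\tau=\{a\in R\mid\tau(a)=0\}$ is a proper ideal. If $XY=0$ and $X$ has $m$ columns, then
\begin{equation}\label{eq:sylvester}
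\tau(X)+\tau(Y)\le m,\qquad\text{because}\quad
\begin{pmatrix}Y&1_m\\0&X\end{pmatrix}=\begin{pmatrix}1_m\\X\end{pmatrix}\begin{pmatrix}Y&1_m\end{pmatrix}.
\end{equation}

\begin{example}\label{ex:reduced}
Let $R\ne0$ be Noetherian, with nilradical $\mathfrak n$. Goldie's reduced rank $\rho$ is a nonnegative function on finitely generated left modules which is additive on short exact sequences. It is positive on every nonzero left ideal of $R/\mathfrak n$, see \cite[\S4.1]{MR}. By additivity,
$$\tau_R(M)=\rho(R^mM)/\rho(R)$$
is a rank function, where $m$ is the number of rows of $M$. If $R$ is prime, then $I_{\tau_R}=0$.
\end{example}

Let $L\subset R^n$ be a finite dimensional subspace. We write $\tau^r(L)$ for the rank of a matrix whose rows span $L$, and $\tau^c(L)$ for the rank of a matrix whose columns span $L$. By (R2), neither depends on the chosen matrix. The two numbers may differ, even if $n=1$.

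The next lemma is modelled on the construction of the first step of a Harder--Narasimhan filtration. Its point is that the constant $\eta$ does not depend on $n$.

\begin{lemma}\label{le:gap}
Let $\tau$ be a rank function on $R$, let $\bullet\in\{r,c\}$, and let $V\subset R$ be a nonzero finite dimensional subspace. Put
$$\mu_0=\inf\{\tau^\bullet(U)/\dim U\mid 0\ne U\subset V\},$$
and let $0\le\mu\le\mu_0$. Then there exist $\eta>0$ and a subspace $W\subset V$ such that $\tau^\bullet(W)=\mu\dim W$ and
\begin{equation}\label{eq:gap}
\tau^\bullet(L)\ge\mu\dim L+\eta\dim\overline L
\end{equation}
for all $n$ and all subspaces $L\subset V^{\oplus n}$. Here $\overline L$ is the image of $L$ in $(V/W)^{\oplus n}$. If $\mu=\mu_0$, then $W\neq0$.
\end{lemma}

\begin{proof}
As $M\mapsto\tau(M^T)$ is a rank function on $R^{op}$, it suffices to treat rows. Put $e(L)=\tau^r(L)-\mu\dim L$. This is nonnegative on subspaces of $V$. Let $\pi$ be the projection of $R^n$ onto some of the coordinates. Extending a basis of $L\cap\Ker\pi$ to a basis of $L$ and using (R3), we find
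\begin{equation}\label{eq:triangle}
e(L)\ge e(\pi L)+e(L\cap\Ker\pi).
\end{equation}
For $U,U'\subset V$, apply this to the first projection and to $L=\{(x+y,y)\mid x\in U,\ y\in U'\}$. This space is the image of $U\oplus U'$ under an invertible scalar matrix, so
$$e(U)+e(U')\ge e(U+U')+e(U\cap U')\ge e(U+U').$$

For $t>0$, let $W_t$ be the sum of all $U\subset V$ with $e(U)<t$. It is a sum of at most $\dim V$ of them, so $e(W_t)\le t\dim V$. The spaces $W_t$ shrink as $t$ decreases, hence they equal a fixed space $W$ for all $t\le t_0$, for some $t_0>0$. Then $e(W)=0$, and $e(U)\ge t_0$ whenever $U\not\subset W$.

Put $\eta=t_0/\dim V$. We prove \eqref{eq:gap} by induction on $n$, the case $n=0$ being trivial. If $\overline L=0$, apply \eqref{eq:triangle} to any one coordinate. Otherwise, there is a projection $\pi$ onto one coordinate with $\pi L\not\subset W$. The space $L\cap\Ker\pi\subset V^{\oplus(n-1)}$ has codimension at most $\dim V$ in $L$, and therefore
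$$e(L)\ge t_0+\eta(\dim\overline L-\dim V)=\eta\dim\overline L.$$
Finally, if $W=0$, then \eqref{eq:gap} for $n=1$ gives $\mu_0\ge\mu+\eta$.
\end{proof}

\section{The rank function of an amenable Noetherian Hopf algebra}

In this section and the next, $H$ is amenable and $A$ is a Noetherian Galois object over $H$.

Choose a subcoalgebra $F$ for each pair $(C,\delta)$ as in the definition of amenability. These pairs form a directed set, and we fix an ultrafilter on it that contains all final segments. We write $\lim_F$ for limits along this ultrafilter, and use $o(\dim F)$ in the same sense. Thus $\dim FC-\dim F=o(\dim F)$ for every fixed $C\ni1$. For an $m\times n$ matrix $M$ over $A$, we define
$$\sigma_A(M)=\lim_F\frac{\dim(A_F^{\oplus m}M)}{\dim F}\in[0,m].$$

\begin{lemma}
The function $\sigma_A$ is a rank function on $A$.
\end{lemma}

\begin{proof}
Axiom (R1) follows from Lemma~\ref{le:galois}(1). Axiom (R3) and the inequality $\sigma_A(XY)\le\sigma_A(X)$ hold already before taking the limit. If $X$ is an $m\times n$ matrix with entries in $A_C$, where $1\in C$, then
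$$\dim(A_F^{\oplus m}XY)\le\dim(A_{FC}^{\oplus n}Y)\le\dim(A_F^{\oplus n}Y)+n(\dim FC-\dim F).$$
Hence $\sigma_A(XY)\le\sigma_A(Y)$.
\end{proof}

Let $M$ be an $m\times n$ matrix with entries in $A_C$. Multiplication in $H\ot A$ gives a map of free left $A$-modules
$$(F\ot A)^{\oplus m}\to(FC\ot A)^{\oplus n},\qquad z\mapsto z\lambda(M).$$
We denote by $F\star M$ its matrix with respect to $k$-bases of $F$ and $FC$. If $F$ were stable under right multiplication by $H$, then $a\mapsto F\star a$ would be an algebra morphism $A\to M_{\dim F}(A)$, that is, a measuring by a matrix coalgebra. In general we call it a \emph{truncated measuring}.

\begin{lemma}\label{le:translation}
For every rank function $\tau$ on $A$ we have $\tau(F\star M)=\dim(A_F^{\oplus m}M)$.
\end{lemma}

\begin{proof}
We have $\can'(a\ot b)\lambda(x)=\can'(ax\ot b)$ for all $a,b,x\in A$. By Lemma~\ref{le:galois}(1), the matrix $F\star M$ is therefore obtained from the scalar matrix of
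$$A_F^{\oplus m}\to A_{FC}^{\oplus n},\qquad z\mapsto zM,$$
by multiplying on both sides with invertible matrices over $A$.
\end{proof}

We can now show that subspaces singled out by their rank are almost stable under the coaction. We abbreviate $I=I_{\sigma_H}\subset H$.

\begin{proposition}\label{pr:invariance}
Let $\tau$ be a rank function on $A$, let $V\subset A$ be a nonzero finite dimensional subcomodule, and let $\bullet,\mu,\eta,W$ be as in Lemma~\ref{le:gap}. If a subspace $U\subset V$ satisfies $\sigma_A^\bullet(U)\le\mu\dim U$, then
$$\lambda(U)\subset I\ot V+H\ot W.$$
\end{proposition}

\begin{proof}
Choose $C\ni1$ with $V\subset A_C$. Take $a\in U$ and a functional $\phi\in V^*$ vanishing on $W$, and put $h=a^{[-1]}\phi(a^{[0]})$. We have to show that $\sigma_H(h)=0$.

Arrange a basis of $U$ in a single column $M$ if $\bullet=r$, and in a single row $M$ if $\bullet=c$. Then $\sigma_A(M)=\sigma_A^\bullet(U)$, and $F\star M$ has its entries in $V$. Let $L$ be the $k$-span of the rows of $F\star M$ if $\bullet=r$, and of its columns if $\bullet=c$. We claim that in both cases
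\begin{equation}\label{eq:claim}
\dim L\ge\dim F\dim U-o(\dim F),\qquad\dim\overline L\ge\dim Fh.
\end{equation}
Let $u$ be the coefficient matrix of $V$, as in Lemma~\ref{le:galois}(3).

Suppose $\bullet=r$. Then $L$ is the image of $F\ot U$ under the map
$$F\ot V\to FC\ot V,\qquad f\ot v\mapsto fv^{[-1]}\ot v^{[0]}.$$
In coordinates this is right multiplication by $u$, so it is injective, and $\dim L=\dim F\dim U$. Moreover, $(\Id\ot\phi)(L)$ is a quotient of $\overline L$ and contains $Fh$.

Suppose $\bullet=c$. Then $L$ is the image of $(FC)^*\ot U$ under the map
$$\Theta:(FC)^*\ot V\to F^*\ot V,\qquad\psi\ot v\mapsto\psi(-\cdot v^{[-1]})\ot v^{[0]}.$$
The dual map $F\ot V^*\to FC\ot V^*$ is right multiplication by $u^T$, so it is injective. Hence $\Theta$ is surjective, and its kernel has dimension $(\dim FC-\dim F)\dim V=o(\dim F)$. This gives the first inequality in \eqref{eq:claim}. Moreover, $(\Id\ot\phi)(L)$ contains all functionals $f\mapsto\psi(fh)$ on $F$, and these form a space of dimension $\dim Fh$. This proves the claim.

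Combining \eqref{eq:gap} with \eqref{eq:claim}, we find
$$\eta\dim Fh\le\tau(F\star M)-\mu\dim F\dim U+o(\dim F).$$
Divide by $\dim F$ and take the limit. By Lemma~\ref{le:translation}, this yields $\eta\,\sigma_H(h)\le\sigma_A(M)-\mu\dim U\le0$.
\end{proof}

We apply this twice, first with $\mu=0$ and then with $\mu=\mu_0$.

\begin{proposition}\label{pr:faithful}
The ideal $I$ is zero.
\end{proposition}

\begin{proof}
Let $\tau$ be any rank function on $H$, and let $a\in I$. Apply Proposition~\ref{pr:invariance} with $A=H$, $\bullet=r$, $\mu=0$ and $U=ka$, where $V$ is a nonzero finite dimensional left coideal containing $a$. Since $\tau^r(W)=0$, we have $W\subset I_\tau$. Hence
\begin{equation}\label{eq:coideal}
\Delta(I)\subset I\ot H+H\ot I_\tau.
\end{equation}
For the rank function $\tau(M)=\sigma_H(S(M)^T)$ we have $I_\tau=S^{-1}(I)$. Thus \eqref{eq:coideal} gives $\epsilon(a)1=a^{(1)}S(a^{(2)})\in I$ for $a\in I$. As $I$ is proper, $\epsilon(I)=0$. Applying $\epsilon\ot\Id$ to \eqref{eq:coideal}, we now obtain
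\begin{equation}\label{eq:minimal}
I\subset I_\tau\quad\text{for every rank function $\tau$ on $H$}.
\end{equation}
In particular $S(I)\subset I$. Together with \eqref{eq:coideal} for $\tau=\sigma_H$, this shows that $I$ is a Hopf ideal.

The rank functions of Example~\ref{ex:reduced} can be pulled back to $H$ from any nonzero quotient ring. Using the prime quotients in \eqref{eq:minimal}, we see that $I$ lies in every prime ideal. So $I$ is nilpotent.

Suppose that $I\ne0$. Then $I/I^2\neq0$. The algebra morphism $H\to H/I\ot H$ induced by $\Delta$ maps $I$ into $H/I\ot I$, hence $I^2$ into $H/I\ot I^2$. It therefore makes $I/I^2$ a left-left Hopf module over $H/I$, so that $I/I^2$ is a free left $H/I$-module. Choose $a\in I$ whose class belongs to a basis, and put $R=H/I^2$. The left ideal of $R$ generated by this class is isomorphic to $H/I$. It has positive reduced rank, because $H/I$ maps onto the quotient of $R$ by its nilradical. Hence $\tau_R(a)>0$, contradicting \eqref{eq:minimal}.
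\end{proof}

\begin{theorem}\label{th:uncertainty}
Let $V\subset A$ be a nonzero finite dimensional subcomodule. Then every subspace $L\subset V^{\oplus n}$ satisfies
$$\sigma_A^r(L)\ge\frac{\dim L}{\dim V}\qquad\text{and}\qquad\sigma_A^c(L)\ge\frac{\dim L}{\dim V}.$$
\end{theorem}

\begin{proof}
Fix $\bullet\in\{r,c\}$ and apply Lemma~\ref{le:gap} with $\tau=\sigma_A$ and $\mu=\mu_0$. We get $W\ne0$ with $\sigma_A^\bullet(W)=\mu_0\dim W$. By Proposition~\ref{pr:invariance} for $U=W$, and since $I=0$, the space $W$ is a subcomodule. By Lemma~\ref{le:galois}(2) and (R2), it follows that $\sigma_A^\bullet(W)\ge1$. Therefore $\mu_0\ge1/\dim W\ge1/\dim V$, and the statement follows from \eqref{eq:gap}.
\end{proof}

\section{Duality and the quotient ring}

\subsection{Left and right dimensions}

We now write $\sigma=\sigma_A$. For a left submodule $N$ of the module of rows $A^n$, let $\sigma(N)$ be the rank of a matrix whose rows generate $N$. This is well defined by (R2). For a right submodule of the module of columns $A^n$, we use generating columns instead. In both cases we also consider the \emph{density}
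$$\dens(N)=\sup_E\frac{\dim(N\cap A_E^{\oplus n})}{\dim E},$$
where $E$ runs over all nonzero finite dimensional subcoalgebras of $H$.

\begin{proposition}\label{pr:exact}
We have $\sigma(N)=\dens(N)$ for every left or right submodule $N\subset A^n$. If $A^m\to A^n$ is a map of left modules, or of right modules, with kernel $Z$ and image $N$, then $\sigma(Z)+\sigma(N)=m$.
\end{proposition}

\begin{proof}
Every submodule is the image of such a map, so we start from the map. Suppose that it is left linear, and that its matrix has entries in $A_C$, where $1\in C$. It sends $A_E^{\oplus m}$ into $A_{EC}^{\oplus n}$, so
$$m\dim E\le\dens(Z)\dim E+\dens(N)\dim EC.$$
By amenability, $\dim EC/\dim E$ can be taken arbitrarily close to $1$. Theorem~\ref{th:uncertainty} with $V=A_E$ shows that $\dens\le\sigma$. Using \eqref{eq:sylvester} as well, we find
$$m\le\dens(Z)+\dens(N)\le\sigma(Z)+\sigma(N)\le m.$$
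Hence equality holds everywhere. For a right linear map, use $CE$ instead of $EC$, and the second inequality of Theorem~\ref{th:uncertainty} instead of the first.
\end{proof}

We recall a general fact on rank functions \cite[Chapter 7]{Sch}. The number
$$d_\ell(A^n/N)=n-\sigma(N)$$
depends only on the isomorphism class of the finitely presented left module $A^n/N$. Moreover, $d_\ell(X)\le d_\ell(X')+d_\ell(X'')$ for every exact sequence $0\to X'\to X\to X''\to0$ of such modules. We define $d_r$ on finitely generated right modules in the same way.

\begin{proposition}\label{pr:dimension}
The nonnegative functions $d_\ell$ and $d_r$ have the following properties, and also those with left and right interchanged.
\begin{enumerate}[(D1)]
\item The function $d_\ell$ is additive on short exact sequences, and $d_\ell(A)=1$.
\item Every nonzero left ideal $J$ satisfies $d_\ell(J)>0$.
\item Every left ideal $J$ satisfies $d_r(\rann(J))=1-d_\ell(J)$, where $\rann$ denotes the right annihilator.
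\item Every two-sided ideal $J$ satisfies $d_\ell(J)=d_r(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\subset A^n$ be a submodule, and write $N\cong A^m/Z$. By Proposition~\ref{pr:exact} we have $d_\ell(N)=m-\sigma(Z)=\sigma(N)$. In particular, $d_\ell(N)+d_\ell(A^n/N)=n$.

\underline{(D1)}. Let $0\to X'\to X\to X''\to0$ be exact. Choose compatible surjections from $A^p$, $A^{p+q}$ and $A^q$ onto its terms. Their kernels form an exact sequence $0\to N'\to N\to N''\to0$, and
$$d_\ell(X)+d_\ell(N)=p+q=d_\ell(X')+d_\ell(X'')+d_\ell(N')+d_\ell(N'').$$
So the subadditivity inequalities for both sequences are equalities.

\underline{(D2)}. This follows from $d_\ell(J)=\dens(J)$.

\underline{(D3)}. Arrange generators of $J$ in a column $M$. Then $\rann(J)$ is the kernel of the right linear map $a\mapsto Ma$, whose image has rank $\sigma(M)=d_\ell(J)$. Now apply Proposition~\ref{pr:exact}.

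\underline{(D4)}. Both numbers equal $\dens(J)$.
\end{proof}

\subsection{The quotient ring}

We use two classical results. By Small's theorem, a Noetherian ring has an Artinian classical quotient ring if every element that is regular modulo the nilradical is regular \cite[4.1.3, 4.1.4]{MR}. An Artinian ring is quasi-Frobenius if each left ideal and each right ideal equals its double annihilator \cite[Theorem 15.1]{La}.

\begin{theorem}\label{th:main}
Let $H$ be an amenable Noetherian Hopf algebra. Then $H$ has a quasi-Frobenius classical quotient ring, and so does every Noetherian Galois object $A$ over $H$.

In particular, every Noetherian Hopf algebra of finite Gelfand--Kirillov dimension has a quasi-Frobenius classical quotient ring.
\end{theorem}

\begin{proof}
The last statement follows from the first by Lemma~\ref{le:subexp}. We prove the first for $A$, which includes the case $A=H$.

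\underline{Step 1: $A$ has an Artinian quotient ring}. Let $\mathfrak n$ be the nilradical and $B=A/\mathfrak n$. If $b\in B$ is regular, then $bB\cong B$, so $d_r(B/bB)=0$ by (D1). Hence $d_r$ vanishes on all finitely generated torsion right $B$-modules. By Goldie's theorem, the torsion elements of the right $B$-module $\mathfrak n^i/\mathfrak n^{i+1}$ form a submodule. It is also stable under left multiplication, so it equals $T_i/\mathfrak n^{i+1}$ for an ideal $T_i$. By (D1) and (D4),
$$d_\ell(T_i/\mathfrak n^{i+1})=d_r(T_i/\mathfrak n^{i+1})=0.$$
Let $c\in A$ be regular modulo $\mathfrak n$, and let $J$ be its left annihilator. For each $i\geq0$, the left module $(J\cap\mathfrak n^i)/(J\cap\mathfrak n^{i+1})$ embeds in $T_i/\mathfrak n^{i+1}$. Hence $d_\ell(J)=0$, and $J=0$ by (D2). By symmetry, the right annihilator of $c$ is zero as well. Small's theorem now provides an Artinian classical quotient ring $Q$.

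\underline{Step 2: the dimensions extend to $Q$}. A \emph{lattice} in a finitely generated left $Q$-module $X$ is a finitely generated $A$-submodule $X_0$ with $QX_0=X$. If $X_0\subset X_1$ are lattices, then $X_1/X_0$ is a finite sum of quotients of modules $A/Ac$ with $c$ regular, so $d_\ell(X_1/X_0)=0$. As the sum of two lattices is a lattice, we can define $d_\ell(X)=d_\ell(X_0)$. We do the same on the right.

Properties (D1)--(D4) then hold for $Q$. Indeed, a lattice in $X$ meets every $Q$-submodule in a lattice and maps onto a lattice in every quotient, which gives (D1). If $J$ is a one-sided ideal of $Q$, then $J\cap A$ is a lattice in it, which gives (D2) and (D4). For a left ideal $J$ we have $\rann_Q(J)\cap A=\rann_A(J\cap A)$, which gives (D3).

\underline{Step 3: nonzero $Q$-modules have positive dimension}. Write the quotient of $Q$ by its radical as a product of simple rings $Q_i$. By (D1) and (D4) we have $d_\ell(Q_i)=d_r(Q_i)$, and we call $Q_i$ \emph{null} if this number is zero. Let $e\in Q$ be an idempotent lifting the sum of the identity elements of the null factors.

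Consider a factor $X$ of a maximal chain of ideals of $Q$. It is a simple bimodule, hence a $(Q_i,Q_j)$-bimodule for some $i$ and $j$. We have $d_\ell(X)=0$ exactly when $Q_i$ is null, and $d_r(X)=0$ exactly when $Q_j$ is null. Since $d_\ell(X)=d_r(X)$, the element $e$ acts on $X$ either as the identity on both sides, or as zero on both sides. Thus the exact functors $X\mapsto eX(1-e)$ and $X\mapsto(1-e)Xe$ vanish on all factors of the chain, hence on $Q$. This means that $e$ is central.

Consequently, every composition factor of the left module $Qe$ belongs to a null factor. So $d_\ell(Qe)=0$, and $e=0$ by (D2). Therefore no factor is null, and $d_\ell$ and $d_r$ are positive on all nonzero finitely generated $Q$-modules.

\underline{Step 4: $Q$ is quasi-Frobenius}. Let $J$ be a left ideal of $Q$. Applying (D3) on both sides, we see that $J$ and $\lann(\rann(J))\supset J$ have the same dimension. By Step 3 they are equal. The same argument applies to right ideals.
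\end{proof}

\section{Examples and applications}

Let us first illustrate that amenability reaches beyond subexponential growth.

\begin{example}
Suppose that $H$ is generated as an algebra by an amenable group $\Gamma$ of grouplike elements and a finite dimensional subcoalgebra $C\ni1$. Suppose also that $C$ is stable under conjugation by $\Gamma$ and that $(\dim C^t)^{1/t}\to1$. Then $H$ is amenable.

Indeed, every finite dimensional subspace lies in some $\Sigma C^p$, with $1\in\Sigma\subset\Gamma$ finite. Given $\delta>0$, choose $t$ with $\dim C^{tp}<(1+\delta)^t$. Then choose a nonempty finite set $\Phi\subset\Gamma$ with $|\Phi\Sigma\setminus\Phi|\dim C^{tp}\le\delta|\Phi|$. For some $0\le j<t$ we have $\dim\Phi C^{(j+1)p}\le(1+\delta)\dim\Phi C^{jp}$. The subcoalgebra $F=\Phi C^{jp}$ then satisfies $\dim F\Sigma C^p\le(1+2\delta)\dim F$.

This applies to $U(\mathfrak g)\#k\Gamma$, for a polycyclic-by-finite group $\Gamma$ acting on a finite dimensional Lie algebra $\mathfrak g$. Such Hopf algebras can have exponential growth.
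\end{example}

We next return to the question of Brown and Goodearl.

\begin{corollary}\label{co:semiprime}
An amenable Noetherian Hopf algebra of finite global dimension is semiprime. In particular, this holds for every Noetherian Hopf algebra whose global dimension and Gelfand--Kirillov dimension are both finite. The same is true for Noetherian Galois objects of finite global dimension over amenable Noetherian Hopf algebras.
\end{corollary}

\begin{proof}
Let $Q$ be the quotient ring of Theorem~\ref{th:main}. Ore localization does not increase the global dimension, so every $Q$-module has a finite projective resolution. Projective modules over a quasi-Frobenius ring are injective, so these resolutions split. Hence $Q$ is semisimple, and an order in a semisimple ring is semiprime.
\end{proof}

The density formula also gives lower bounds on growth. They imply that nonzero one-sided ideals and minimal prime factors have the same Gelfand--Kirillov dimension as $H$. This is the topic of \cite{ZZ}, and we claim no priority for that consequence.

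\begin{corollary}
Let $H$ be amenable, let $0\ne a\in H$, and let $P$ be a minimal prime ideal. Then there is $c>0$ such that
$$\dim Fa\ge c\dim F\qquad\text{and}\qquad\dim F/(F\cap P)\ge c\dim F$$
for every finite dimensional subcoalgebra $F\subset H$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:exact}, every left ideal $J$ satisfies $\dim F/(F\cap J)\ge d_\ell(H/J)\dim F$. For $J=\lann(a)$ the constant is $d_\ell(Ha)$, which is positive by (D2). Regular elements of a Noetherian ring are regular modulo the nilradical, hence modulo $P$. So $H/P$ is a lattice in a nonzero $Q$-module, and $d_\ell(H/P)>0$ by Step 3 above.
\end{proof}

Masuoka and Wigner \cite{MW} proved that commutative Hopf algebras are flat over their coideal subalgebras. Skryabin extended this to Noetherian or PI coideal subalgebras of residually finite dimensional Noetherian Hopf algebras \cite{Sk1,Sk2}. Theorem~\ref{th:uncertainty} gives a version without these hypotheses. The reduction to Hopf modules in the proof is the standard one from this literature.

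\begin{proposition}
Let $H$ be amenable, and let $K$ be a left or right coideal subalgebra of subexponential growth. Then $H$ is flat as a left and as a right $K$-module. In particular, a Noetherian Hopf algebra of finite Gelfand--Kirillov dimension is flat over all its one-sided coideal subalgebras.
\end{proposition}

\begin{proof}
Passing to opposite and co-opposite Hopf algebras, it suffices to assume $\Delta(K)\subset H\ot K$ and to prove that $H\ot_K-$ is exact. Let $\mathcal M$ be the abelian category of left $K$-modules with a left $H$-coaction satisfying $\lambda(ax)=\Delta(a)\lambda(x)$. For a left comodule $W$, the free module $K\ot W$ with the tensor product coaction lies in $\mathcal M$. Every object of $\mathcal M$ is a quotient of one of these.

Let $f:K\ot W\to K\ot W'$ be a morphism in $\mathcal M$, and let $f_H:H\ot W\to H\ot W'$ be the induced morphism of Hopf modules. We claim that $\Ker f_H=H\cdot\Ker f$. By local finiteness, we may assume that $W$ and $W'$ are finite dimensional. Then $f$ is right multiplication by an $m\times n$ matrix $M$ over $K$. Choose a finite dimensional left coideal $U\subset K$ containing $1$ and the entries of $M$. Apply Theorem~\ref{th:uncertainty}, with $V=U^{t+1}$, to the kernel and the image of $f:(U^t)^{\oplus m}\to(U^{t+1})^{\oplus n}$. This gives
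$$m\dim U^t\le\bigl(\sigma(H\cdot\Ker f)+\sigma(M)\bigr)\dim U^{t+1}.$$
By \eqref{eq:subexp} and Proposition~\ref{pr:exact}, we get $\sigma(H\cdot\Ker f)\ge m-\sigma(M)=\sigma(\Ker f_H)$. So $d_\ell$ vanishes on $\Ker f_H/H\cdot\Ker f$. This quotient is a Hopf module, hence free, hence zero.

The claim shows that ${\sf Tor}_1^K(H,X)=0$ for all $X\in\mathcal M$, so $H\ot_K-$ is exact on $\mathcal M$. For an arbitrary left $K$-module $X$, the space $H\ot X$ lies in $\mathcal M$, with the diagonal action and the coaction $\Delta\ot\Id$. There is a natural isomorphism
$$H\ot_K(H\ot X)\to H\ot(H\ot_KX),\qquad g\ot(h\ot x)\mapsto g^{(1)}h\ot(g^{(2)}\ot x),$$
with inverse $h\ot(g\ot x)\mapsto g^{(2)}\ot(S^{-1}(g^{(1)})h\ot x)$. The left hand side is exact in $X$, and therefore so is $H\ot_KX$.
\end{proof}

\begin{example}
The growth condition on $K$ cannot be omitted. Let $\Gamma$ be a polycyclic group containing a free submonoid on two generators $g,h$, for instance $\mathbb Z^2\rtimes\mathbb Z$ with a hyperbolic action. Let $K\subset H=k\Gamma$ be the algebra of this monoid. The map $K^2\to K$, $(a,b)\mapsto ag+bh$, is injective. The induced map $H^2\to H$ is not, since $H$ is Noetherian.
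\end{example}

\section{Conclusions and outlook}

Truncated measurings provide an amenable Noetherian Hopf algebra with a rank function that is nondegenerate and exact on both sides. This is enough for the self-injectivity in the theorems of Larson--Sweedler and Kreimer--Takeuchi to persist at the level of quotient rings. We close with the questions that our method leaves open.

\begin{enumerate}
\item Amenability is essential to our construction of $\sigma$. For group algebras it follows from the Noetherian condition, by a theorem of Bartholdi \cite{Ba1}, see also \cite{KL}.
\begin{quote}
Is every Noetherian Hopf algebra amenable?
\end{quote}
A positive answer would extend Theorem~\ref{th:main} and Corollary~\ref{co:semiprime} to all Noetherian Hopf algebras.
\item By the proof of Theorem~\ref{th:main}, the values of $\sigma_H$ are integral combinations of the dimensions of the finitely many simple $Q$-modules.
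\begin{quote}
Are these dimensions always rational?
\end{quote}
\item The function $d_\ell$ vanishes on torsion modules, so it gives no bound on the injective dimension of $H$ itself.
\begin{quote}
Can the lower order terms of $\dim(F^{\oplus m}M)$ be used to prove that a Noetherian Hopf algebra of finite Gelfand--Kirillov dimension is Gorenstein?
\end{quote}
\end{enumerate}

\end{document}
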